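\documentclass[a4paper,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[utf8]{inputenc}
\newcommand{\vG}{\varGamma}
\newcommand{\vPh}{\varPhi}
\newcommand{\ve}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bs}{\boldsymbol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The strong law of large numbers for random sets]{Entropy, dimension and the strong law of large numbers for random sets in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when Beck's strong law of large numbers extends, in the Hausdorff metric, to independent random sets that are not identically distributed. In a B-convex Banach space, all independent random subsets of given uniformly bounded convex sets $C_n$ obey the strong law if and only if the Minkowski averages of the $C_n$ have metric entropy $o(n)$ (Theorem \ref{main}). The law holds for sets whose values, or whose expectations, have dimension $o(n)$, and this threshold is exact (Theorem \ref{dimthm}). A common compact expectation is not sufficient in any infinite-dimensional space (Theorem \ref{common}). These results settle four problems of Kadets and Zavarzina. In spaces of type $p$ we also obtain the optimal rate $(d/n)^{1-1/p}$ for sets of dimension $d$ (Theorems \ref{rate} and \ref{sharp}).
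\end{abstract}
\maketitle

\section{Introduction}
Limit theorems for Minkowski sums of random sets go back to the strong law of large numbers (SLLN) of Artstein and Vitale \cite{AV} in $\R^d$. For identically distributed compact sets that law was soon carried over to arbitrary Banach spaces \cite{AH,GHZ,PR}. Without equality of the distributions, convergence was obtained under uniform compactness assumptions \cite{TI}, or in topologies weaker than that of the Hausdorff metric \cite{Hiai}; see \cite{Mol} for an account. For random vectors no compactness is needed, and only the geometry of the space matters. By Beck's theorem \cite{Beck}, the SLLN holds for all uniformly bounded independent sequences exactly in the B-convex spaces. Hoffmann-J{\o}rgensen and Pisier \cite{HJP} gave the corresponding description of the spaces of type $p$.

Kadets and Zavarzina \cite{KZ} investigated what remains of Beck's theorem for sets. They showed that it fails in every infinite-dimensional space, using sets whose dimensions grow exponentially \cite[Theorem 3.4]{KZ}. They also showed that it holds in a B-convex space when all the expectations lie in one fixed finite-dimensional subspace \cite[Theorem 6.1]{KZ}. They then asked \cite[Problems 7.2--7.5]{KZ} whether a uniformly bounded independent sequence of random convex sets in a B-convex space satisfies the SLLN in each of the following cases:
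\begin{enumerate}[(a)]
\item all the values have the same finite dimension;
\item all the expectations have the same finite dimension;
\item all the expectations are equal;
\item all the expectations are equal to one compact set.
\end{enumerate}

Our principal result is a necessary and sufficient condition (Theorem \ref{main}). In a B-convex space, the SLLN holds for all independent random subsets of prescribed sets $C_n$ precisely when the averages $(C_1+\dots+C_n)/n$ have subexponential covering numbers. This resembles the criterion of Vapnik and Chervonenkis \cite{VC}, but the entropy is measured in the Banach space itself. From it we deduce that the critical growth of the dimension is linear (Theorem \ref{dimthm}). Thus (a) and (b) have affirmative answers, even for non-convex sets of dimension $o(n)$. The answers to (c) and (d) are negative in every infinite-dimensional space (Theorem \ref{common}). Finally, in a space of type $p$, the average of $n$ independent $d$-dimensional subsets of the unit ball lies at mean distance $O((d/n)^{1-1/p})$ from its expectation (Theorem \ref{rate}). This is optimal in both $n$ and $d$ when $p$ is the best type of the space (Theorem \ref{sharp}).

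These results cannot be obtained by applying the vector-valued theorems to support functions, because the R{\aa}dstr\"om image of the convex sets of an infinite-dimensional space is never B-convex \cite[Theorem 4.2]{AK}. We work instead with distance functions and with Maurey's empirical method \cite{Pis}. In Hilbert space the quantitative estimates have counterparts in learning theory: the upper bound follows from vector contraction \cite{Mau}, and related lower bounds appear in \cite{Fel,SK}.

\section{Preliminary facts}
Throughout, $X$ is a real Banach space with dual $X^*$ and closed unit ball $B_X$. We write $b(X)$ for the family of non-empty closed bounded subsets of $X$, and $cb(X)$ for its convex members. Minkowski sums and convex hulls are always understood to be closed. A polytope is the convex hull of a finite set. For $A\in b(X)$ we put $\|A\|=\sup_{x\in A}\|x\|$, and $\dim A$ is the dimension of the affine hull of $A$. The Hausdorff metric is denoted by $d_H$.

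The support function of $A$ is $s(u,A)=\sup_{x\in A}u(x)$, $u\in X^*$. The R{\aa}dstr\"om map $\iota(A)=s(\cdot,A)\in\ell_\infty(B_{X^*})$ is additive and positively homogeneous, its range is a closed convex cone, and
\[
\|\iota(A)-\iota(B)\|=d_H(\conv A,\conv B)\le d_H(A,B).
\]

\begin{deff}
A \emph{random set} is a map $\vG$ from a probability space into $b(X)$ which is almost surely the $d_H$-limit of simple measurable maps. It is \emph{integrable} if $\E\|\vG\|<\infty$. In that case $\E\vG\in cb(X)$ is defined by the Bochner integral $\iota(\E\vG)=\E\,\iota(\vG)$. For integrable random sets $\vG_1,\vG_2,\dots$ we put
\[
D_n=d_H\Bigl(\sum_{i=1}^n\vG_i,\ \sum_{i=1}^n\E\vG_i\Bigr),
\]
and we say that $(\vG_n)$ \emph{satisfies the SLLN} if $D_n/n\to0$ almost surely.
\end{deff}

For convex values this is the setting of \cite{KZ}, and then
\begin{equation}\label{convex}
D_n=\Bigl\|\sum_{i=1}^n\bigl(\iota(\vG_i)-\E\,\iota(\vG_i)\bigr)\Bigr\|.
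\end{equation}
Assertions about all sequences of random sets refer to all probability spaces.

\begin{deff}
A set $F\subset X$ is a \emph{$\delta$-net} for $A$ if $\sup_{x\in A}\dist(x,F)<\delta$. We denote by $N(A,\delta)$ the least cardinality of a finite $\delta$-net for $A$, with $N(A,\delta)=\infty$ if there is none.
\end{deff}

The family $\{A:N(A,\delta)\le m\}$ is open in $b(X)$ and the family $\{A:\dim A\le m\}$ is closed. Hence $N(\vG,\delta)$ and $\dim\vG$ are random variables. The usual volume estimate gives
\begin{equation}\label{vol}
N(A,\delta)\le(1+4\|A\|/\delta)^{1+\dim A}.
\end{equation}

The letters $\theta_1,\theta_2,\dots$ stand for independent symmetric random signs, unless they are declared to be fixed. The space $X$ has \emph{type} $p\in(1,2]$ if there is $T_p\ge1$ such that
\[
\Bigl(\E\Bigl\|\sum_l\theta_lx_l\Bigr\|^2\Bigr)^{1/2}\le T_p\Bigl(\sum_l\|x_l\|^p\Bigr)^{1/p}
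\]
for every finite family $(x_l)$ in $X$. In that case we always write $q=p/(p-1)$ and $T=2T_p$. By symmetrization, independent integrable random vectors $\xi_l$ then satisfy
\begin{equation}\label{type}
\E\Bigl\|\sum_l(\xi_l-\E\xi_l)\Bigr\|\le T\Bigl(\sum_l\E\|\xi_l\|^p\Bigr)^{1/p}.
\end{equation}
A space is \emph{B-convex} if and only if it has type $p$ for some $p>1$, and the dual of a B-convex space is B-convex \cite{Gie,MP}. For symmetrization, Gaussian comparison and chaining we refer to \cite{LT}.

For $A_1,\dots,A_n\in b(X)$ we set
\[
R(A_1,\dots,A_n)=\E\sup_{u\in B_{X^*}}\Bigl|\sum_{i=1}^n\theta_is(u,A_i)\Bigr|.
\]
Part (a) of the next lemma is due to Maurey \cite{Pis}. Part (b) is the known convexification of Minkowski sums, cf.\ \cite{AK}.

\begin{lem}\label{basic}
Let $X$ have type $p$.
\begin{enumerate}[\upshape(a)]
\item If $F\subset rB_X$ is finite and $rTk^{-1/q}<\delta$, then the averages of $k$ elements of $F$, repetitions allowed, form a $\delta$-net for $\conv F$. In particular $N(\conv F,\delta)\le|F|^k$.
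\item If $A_1,\dots,A_n\in b(X)$, then $d_H(\sum_iA_i,\sum_i\conv A_i)\le T(\sum_i\|A_i\|^p)^{1/p}$.
\item Independent integrable random sets satisfy
\[
\E D_n\le T\Bigl(\sum_{i=1}^n\E\|\vG_i\|^p\Bigr)^{1/p}+2\,\E R(\vG_1,\dots,\vG_n).
\]
\end{enumerate}
\end{lem}
\begin{proof}
A convex combination of points of a set is the mean of a simple random vector with values in that set. For (a), apply \eqref{type} to $k$ independent copies of such a vector. For (b), apply it to independent vectors with values in $A_1,\dots,A_n$. Part (c) follows from (b) and from symmetrization of the right-hand side of \eqref{convex}.
\end{proof}

We shall use McDiarmid's inequality \cite{McD}. Suppose that a function $f$ of $n$ independent variables changes by at most $c$ when one variable is changed. Then $\E e^{\lambda(f-\E f)}\le e^{\lambda^2nc^2/8}$ for all real $\lambda$. Consequently, any $M$ such functions satisfy
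\begin{equation}\label{max}
\E\max_{l\le M}|f_l-\E f_l|\le c\sqrt{n\log(2M)/2}.
\end{equation}

\begin{lem}\label{conc}
Let $\vG_n\subset B_X$ be independent random sets. Then almost surely $D_n=\E D_n+O(\sqrt{n\log n})$. In particular, the SLLN holds if and only if $\E D_n=o(n)$.
\end{lem}
\begin{proof}
McDiarmid's inequality with $c=2$ gives $P(|D_n-\E D_n|>t)\le2e^{-t^2/(2n)}$. Now apply the Borel--Cantelli lemma.
\end{proof}

\section{The SLLN and the entropy of Minkowski averages}
The first estimate requires no assumption on the space.

\begin{prop}\label{upper}
Let $C_1,\dots,C_n\in cb(X)$ be contained in $B_X$, and let $Z=\frac1n\sum_iC_i$. If $\vG_i\subset C_i$ are independent random sets, then for every $\delta>0$
\[
\frac{\E D_n}{n}\le4\delta+6\sqrt{\frac{\log(2N(Z,\delta))}{n}}.
\]
\end{prop}
\begin{proof}
We may assume that $Z$ has a finite $\delta$-net. Let $F$ be one of least cardinality, and put $\beta=2\delta+\sqrt{8\log(2|F|)/n}$. Let $S=\frac1n\sum_i\vG_i$, and let $S'$ be an independent copy of $S$. Both sets lie in $Z$, so
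\begin{align*}
d_H(S,S')&\le\sup_{z\in Z}|\dist(z,S)-\dist(z,S')|\\
&\le2\delta+\max_{z\in F}|\dist(z,S)-\dist(z,S')|.
\end{align*}
The variables $\dist(z,S)$ and $\dist(z,S')$ have the same mean. Changing one $\vG_i$ changes $\dist(z,S)$ by at most $2/n$. Hence \eqref{max} gives $\E d_H(S,S')\le\beta$. By Jensen's inequality,
\begin{equation}\label{beta}
\E d_H(\conv S,\E S)\le\E\|\iota(S)-\iota(S')\|\le\beta.
\end{equation}

It remains to remove the convex hull. Fix sets $A_i\subset C_i$ and convex combinations $x_i$ of points of $A_i$. Choose independent simple random vectors $\xi_i\in A_i$ with $\E\xi_i=x_i$. Applied to the random sets $\{\xi_i\}$, inequality \eqref{beta} reads $\E\|\frac1n\sum_i(\xi_i-x_i)\|\le\beta$. Thus $\frac1n\sum_ix_i$ is within $\beta$ of $\frac1n\sum_iA_i$. It follows that $d_H(S,\conv S)\le\beta$ at every sample point, and so $\E D_n/n\le2\beta$.
\end{proof}

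In a B-convex space large entropy produces a large deviation, whatever the outcome of the random choices.

\begin{lem}\label{lower}
Let $X$ be B-convex and let $\delta,c\in(0,1)$. There are $\eta>0$ and $n_0$ with the following property. Suppose that $n\ge n_0$, that $C_1,\dots,C_n\in cb(X)$ lie in $B_X$, and that $\log N(\frac1n\sum_iC_i,9\delta)\ge cn$. Then there are a set $I\subset\{1,\dots,n\}$ and polytopes $K_i^{+1},K_i^{-1}\subset C_i$, $i\in I$, such that
\[
d_H\Bigl(\sum_{i\in I}K_i^{\theta_i},\ \sum_{i\in I}K_i^{-\theta_i}\Bigr)\ge\eta n
\qquad\text{for every fixed }\theta\in\{-1,1\}^I.
\]
\end{lem}
\begin{proof}
Let $X$ have type $p$. Fix $k$ with $2Tk^{-1/q}<\delta$ and put $\gamma=c/(10k)$. There are $M\ge e^{cn}$ points
\[
z_a=\frac1n\sum_{i=1}^nx_{a,i},\qquad x_{a,i}\in C_i,\quad a=1,\dots,M,
\]
with mutual distances greater than $8\delta$. Otherwise a maximal family of this kind would be a $9\delta$-net with fewer than $e^{cn}$ elements.

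We first discard most of the summands. Form $I$ by retaining each index independently with probability $\gamma$, and put $w_a=(\gamma n)^{-1}\sum_{i\in I}x_{a,i}$. By \eqref{type},
\[
\E\|w_a-z_a\|\le T(\gamma n)^{-1/q},
\]
which is at most $\delta/8$ for large $n$. The expected proportion of indices $a$ with $\|w_a-z_a\|>\delta$ is then at most $1/8$. So this proportion is at most $1/2$ with probability at least $3/4$. Also $|I|\le2\gamma n$ with probability at least $1/2$. We can therefore fix $I$, with $l:=|I|\le2\gamma n$, and a set $G$ of at least $M/2$ indices such that the points $w_a$, $a\in G$, have mutual distances greater than $6\delta$. For large $n$ this forces $l\ge1$.

For a non-empty set $H\subset G$ let
\[
W(H)=\frac1{\gamma n}\sum_{i\in I}\conv\{x_{a,i}:a\in H\}.
\]
This set lies in the convex hull of the at most $l|H|$ points $\frac l{\gamma n}x_{a,i}\in2B_X$. By Lemma \ref{basic}(a) it has a $\delta$-net with at most $(l|H|)^k$ elements. No point is within $2\delta$ of two of the $w_a$, $a\in G$. Hence
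\begin{equation}\label{few}
|\{a\in G:\dist(w_a,W(H))\le\delta\}|\le(l|H|)^k.
\end{equation}

Now choose indices $a(\tau)\in G$, $\tau\in\{-1,1\}^I$, independently and uniformly. Put $W_\theta=W(\{a(\tau):\tau\ne\theta\})$. Since $a(\theta)$ is independent of $W_\theta$, \eqref{few} shows that the probability that $\dist(w_{a(\theta)},W_\theta)\le\delta$ for some $\theta$ is at most
\[
2^l(l2^l)^k\cdot2e^{-cn}\le2\cdot8^{2\gamma nk}e^{-cn}\le2e^{-cn/2}.
\]
This is less than $1$ for large $n$. Fix a choice for which $\dist(w_{a(\theta)},W_\theta)>\delta$ for all $\theta$, and define
\[
K_i^{\pm1}=\conv\{x_{a(\tau),i}:\tau_i=\pm1\}.
\]
For every $\theta$ we have $\gamma n\,w_{a(\theta)}\in\sum_{i\in I}K_i^{\theta_i}$, whereas $\sum_{i\in I}K_i^{-\theta_i}\subset\gamma n\,W_\theta$. The assertion follows with $\eta=\gamma\delta$.
\end{proof}

\begin{thm}\label{main}
Let $X$ be B-convex, let $C_n\in cb(X)$ be contained in $B_X$, and put $Z_n=\frac1n\sum_{i=1}^nC_i$. The following are equivalent:
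\begin{enumerate}[\bfseries(i)]
\item every independent sequence of random sets $\vG_n\subset C_n$ satisfies the SLLN;
\item the SLLN holds for every independent sequence $\vG_n\subset C_n$ in which each $\vG_n$ takes at most two values, all of them polytopes;
\item $\log N(Z_n,\delta)=o(n)$ for every $\delta>0$.
\end{enumerate}
Condition {\bf(iii)} implies {\bf(i)} in every Banach space.
\end{thm}
\begin{proof}
$\bs{(iii)\Rightarrow(i)}$ follows from Proposition \ref{upper} and Lemma \ref{conc}, which hold in any space. $\bs{(i)\Rightarrow(ii)}$ is obvious.

$\bs{(ii)\Rightarrow(iii)}$ Suppose that (iii) fails. Then there are $\delta,c\in(0,1)$ such that $\log N(Z_n,9\delta)\ge cn$ for infinitely many $n$. Let $\eta$ and $n_0$ be given by Lemma \ref{lower}. Among these integers choose $m_1<m_2<\cdots$, all at least $n_0$, with $m_{j-1}\le\eta m_j/8$, where $m_0=0$. Let $I_j$ and $K_{j,i}^{\pm1}$ be the set and the polytopes obtained for $n=m_j$.

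For $m_{j-1}<i\le m_j$ put $\vG_i=K_{j,i}^{\theta_i}$ if $i\in I_j$. Otherwise let $\vG_i$ be a fixed singleton in $C_i$. In the first case
\[
\iota(\vG_i)-\E\,\iota(\vG_i)=\tfrac12\bigl(\iota(K_{j,i}^{\theta_i})-\iota(K_{j,i}^{-\theta_i})\bigr),
\]
a vector of norm at most $1$, and in the second case the left-hand side is $0$. For $n=m_j$, the sum in \eqref{convex} therefore differs from
\[
\tfrac12\sum_{i\in I_j}\bigl(\iota(K_{j,i}^{\theta_i})-\iota(K_{j,i}^{-\theta_i})\bigr)
\]
by at most $2m_{j-1}$ in norm. Hence $D_{m_j}\ge\eta m_j/2-2m_{j-1}\ge\eta m_j/4$ at every sample point, and (ii) fails.
\end{proof}

\begin{rem}
If all the $C_n$ equal one set $C$, condition (iii) says that $C$ is compact. So \cite[Theorem 4.1]{KZ}, which gives the SLLN for random convex subsets of a fixed compact set, has a converse in B-convex spaces. For varying sets compactness is not necessary. If the $C_n$ are the unit balls of mutually orthogonal infinite-dimensional subspaces of a Hilbert space, then $\|Z_n\|=n^{-1/2}$ and (iii) holds.
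\end{rem}

\section{Random sets of growing dimension}
We first show that the dimension of the expectation controls that of the values. The case of a one-point expectation is \cite[Theorem 5.5]{KZ}. The proof subtracts a selection in order to make the support function non-negative, a device used for the decomposition of integrable multifunctions in \cite[Theorem 3.2]{CDMS}.

\begin{prop}\label{deco}
Let $\vG$ be an integrable random set, and let $Y$ be the closed linear span of $\E\vG-\E\vG$. Then $\vG=f+G$, where $f$ is a Bochner integrable selection of $\vG$ and $0\in G\subset Y$ almost surely. In particular $\dim\vG\le\dim\E\vG$ almost surely.
\end{prop}
\begin{proof}
Outside a null set there are countably valued random sets $\vG^{(k)}$ with $d_H(\vG^{(k)},\vG)<2^{-k}$. Choose inductively countably valued measurable selections $f_k$ of $\vG^{(k)}$ with $\|f_{k+1}-f_k\|<2^{1-k}$. Their limit $f$ is a strongly measurable selection of $\vG$. It is integrable because $\|f\|\le\|\vG\|$.

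Put $G=\vG-f$. Then $0\in G$, so $\iota(G)\ge0$ and $0\in\E G$. As $\E G$ is a translate of $\E\vG$, we get $\E G\subset Y$. Let $g$ be the restriction of $\iota(G)$ to $B_{X^*}\cap Y^\perp$. It is Bochner integrable and non-negative, and $\E g=0$. For every event $A$ we thus have $0\le\E(1_Ag)\le\E g=0$. Hence $g=0$ almost surely, and the Hahn--Banach theorem gives $G\subset Y$ almost surely.
\end{proof}

We call a sequence $(\vG_n)$ of random sets \emph{admissible} if it is independent and $\sup_n\E\|\vG_n\|^r<\infty$ for some $r>1$. In the next proposition no deterministic envelopes are prescribed.

\begin{prop}\label{indiv}
Let $X$ be B-convex and let $(\vG_n)$ be admissible. If
\begin{equation}\label{ent}
\frac1n\sum_{i=1}^nP\bigl(\log N(\vG_i,\delta)>\ve n\bigr)\longrightarrow0\qquad\text{for all }\delta,\ve>0,
\end{equation}
then $(\vG_n)$ satisfies the SLLN.
\end{prop}
\begin{proof}
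Assume first that $\vG_n\subset B_X$ for all $n$. Let $X$ have type $p$. Fix $\delta\in(0,1)$, an integer $k$ with $2Tk^{-1/q}<\delta$, and $\ve>0$.

Consider fixed sets $A_1,\dots,A_n\subset B_X$ having $\delta$-nets $F_i$ with $|F_i|\le e^{\ve n}$. We may take $F_i\subset2B_X$. Put $C_i=\conv(A_i\cup\{0\})$ and $F=\{0\}\cup\bigcup_iF_i$. Every point of $Z=\frac1n\sum_iC_i$ is within $\delta$ of $\conv F$. By Lemma \ref{basic}(a),
\[
N(Z,2\delta)\le(1+ne^{\ve n})^k.
\]
Apply Proposition \ref{upper} to the random sets equal to $\conv A_i$ if $\theta_i=1$ and to $\{0\}$ if $\theta_i=-1$. For them $\E D_n=\frac12R(A_1,\dots,A_n)$. Therefore
\[
\frac1nR(A_1,\dots,A_n)\le16\delta+12\sqrt{k\ve}+o(1),
\]
uniformly over all such sets $A_i$.

Now, for a given $n$, replace $\vG_i$ by $\{0\}$ on the event $\log N(\vG_i,\delta)>\ve n$. This changes $\E D_n$ by at most twice the sum of the probabilities of these events, which is $o(n)$. Lemma \ref{basic}(c), applied to the modified sets, gives
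\[
\limsup_n\frac{\E D_n}n\le32\delta+24\sqrt{k\ve}.
\]
Let $\ve\to0$ and then $\delta\to0$. The SLLN follows from Lemma \ref{conc}.

In the general case fix $M>0$ and replace $\vG_i$ by $\{0\}$ on the event $\|\vG_i\|>M$. After rescaling, the first part applies to the new sequence. The replacement changes $D_n$ by at most $\sum_{i\le n}(Y_i+\E Y_i)$, where $Y_i=\|\vG_i\|1_{\{\|\vG_i\|>M\}}$. The $Y_i$ are independent with bounded $r$-th moments, so they satisfy the scalar SLLN. Hence, almost surely,
\[
\limsup_nD_n/n\le2\sup_i\E Y_i\le2M^{1-r}\sup_i\E\|\vG_i\|^r.
\]
Letting $M\to\infty$ finishes the proof.
\end{proof}

For instance, admissible random polytopes with at most $e^{o(n)}$ vertices satisfy the SLLN in a B-convex space. Indeed, Lemma \ref{basic}(a) and the moment bound give \eqref{ent} for them.

\begin{thm}\label{dimthm}
Let $X$ be infinite-dimensional and let $(d_n)$ be non-negative integers. The following are equivalent:
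\begin{enumerate}[\bfseries(i)]
\item every admissible sequence with $\dim\vG_n\le d_n$ almost surely satisfies the SLLN;
\item every admissible sequence with $\dim\E\vG_n\le d_n$ satisfies the SLLN;
\item every independent sequence of random compact convex subsets of $B_X$ with $\dim\E\vG_n\le d_n$ satisfies the SLLN;
\item $X$ is B-convex and $|\{i\le n:d_i>\ve n\}|=o(n)$ for every $\ve>0$.
\end{enumerate}
\end{thm}
\begin{proof}
$\bs{(iv)\Rightarrow(i)}$ By \eqref{vol}, for every $M>0$ the event $\log N(\vG_i,\delta)>\ve n$ can occur only if
\[
\|\vG_i\|>M\qquad\text{or}\qquad(1+d_i)\log(1+4M/\delta)>\ve n.
\]
The second alternative holds for $o(n)$ indices $i\le n$. The probability of the first tends to $0$ as $M\to\infty$, uniformly in $i$. So \eqref{ent} holds and Proposition \ref{indiv} applies.

$\bs{(i)\Rightarrow(ii)}$ follows from Proposition \ref{deco}, and $\bs{(ii)\Rightarrow(iii)}$ is obvious.

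$\bs{(iii)\Rightarrow(iv)}$ Applying (iii) to singletons and using Beck's theorem \cite{Beck}, we see that $X$ is B-convex. Suppose that the condition on $(d_n)$ fails. Then there are $\ve\in(0,1)$ and integers $0=m_0<m_1<\cdots$ such that $m_{j-1}\le\ve m_j/2$ and the sets $J_j=\{i\le m_j:d_i>\ve m_j\}$ have at least $\ve m_j$ elements.

Choose subspaces $E_j\subset X$ of dimension $\lceil\ve m_j\rceil$. For $m_{j-1}<i\le m_j$ put $C_i=B_{E_j}$ if $i\in J_j$, and $C_i=\{0\}$ otherwise. Then $\dim C_i\le d_i$ and $Z_{m_j}\supset\frac\ve2B_{E_j}$. A ball of $X$ of radius $\ve/8$ meets $E_j$ in a subset of a ball of $E_j$ of radius $\ve/4$. Comparing volumes we obtain
\[
N(Z_{m_j},\ve/8)\ge2^{\ve m_j}.
\]
By Theorem \ref{main}, some independent random polytopes $\vG_i\subset C_i$ fail the SLLN. Since $\E\vG_i\subset C_i$, this contradicts (iii).
\end{proof}

\begin{rem}
For a non-decreasing sequence $(d_n)$, the condition in (iv) means $d_n=o(n)$. Constant sequences give affirmative answers to \cite[Problems 7.2 and 7.3]{KZ}.
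\end{rem}

\section{Random sets with a common expectation}
Proposition \ref{deco} might suggest that a compact expectation is almost as good as a finite-dimensional one. The following theorem shows that it is not, and answers \cite[Problems 7.4 and 7.5]{KZ} in the negative. The indexing of the vertices is a many-valued variant of the construction in \cite[Theorem 4.2]{AK} and \cite[Lemma 3.3]{KZ}.

\begin{thm}\label{common}
For a Banach space $X$ the following are equivalent:
\begin{enumerate}[\bfseries(i)]
\item $X$ is finite-dimensional;
\item every uniformly bounded independent sequence of random sets with a common expectation satisfies the SLLN;
\item every uniformly bounded independent sequence of simple random compact convex sets with a common compact expectation satisfies the SLLN.
\end{enumerate}
\end{thm}
\begin{proof}
$\bs{(i)\Rightarrow(ii)}$ follows from Theorem \ref{main} with $C_n=B_X$, after rescaling. $\bs{(ii)\Rightarrow(iii)}$ is obvious.

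$\bs{(iii)\Rightarrow(i)}$ Let $X$ be infinite-dimensional. For $j\ge0$ put $I_j=\{i:2^j\le i<2^{j+1}\}$ and $m_j=16^{j+1}$. By Dvoretzky's theorem there are vectors $e_\sigma\in X$, indexed by $\sigma\in\{1,\dots,m_j\}^{I_j}$, such that
\[
\tfrac12\Bigl(\sum_\sigma t_\sigma^2\Bigr)^{1/2}\le\Bigl\|\sum_\sigma t_\sigma e_\sigma\Bigr\|\le\Bigl(\sum_\sigma t_\sigma^2\Bigr)^{1/2}
\]
for all real $t_\sigma$. For $i\in I_j$ and $1\le a\le m_j$ let $P_{i,a}=\conv\{e_\sigma:\sigma_i=a\}$. Take independent variables $\xi_i$, with $\xi_i$ uniform on $\{1,\dots,m_j\}$ for $i\in I_j$, and put $\vPh_i=P_{i,\xi_i}$.

We have $\E\vPh_i=m_j^{-1}\sum_aP_{i,a}$. For fixed $i$, points of different $P_{i,a}$ have disjointly supported coefficient vectors, each of Euclidean norm at most $1$. Hence
\[
\|\E\vPh_i\|\le m_j^{-1/2}=4^{-j-1}\quad(i\in I_j),\qquad\sum_i\|\E\vPh_i\|\le\tfrac12.
\]
So the series $U=\sum_k\E\vPh_k$ and $U_i=\sum_{k\ne i}\E\vPh_k$ converge in the Hausdorff metric to compact convex sets. Define $\vG_i=\vPh_i+U_i$. These random sets are independent, simple, compact and convex. Moreover $\|\vG_i\|\le3/2$, $\E\vG_i=U$, and
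\[
\iota(\vG_i)-\iota(U)=\iota(\vPh_i)-\iota(\E\vPh_i).
\]
For $\sigma=(\xi_i)_{i\in I_j}$, the vector $e_\sigma$ belongs to every $\vPh_i$ with $i\in I_j$. Thus $\|\sum_{i\in I_j}\vPh_i\|\ge2^j/2$, while $\|\sum_{i\in I_j}\E\vPh_i\|\le2^j/4$. By \eqref{convex},
\[
D_{2^{j+1}-1}+D_{2^j-1}\ge2^j/4
\]
for all $j\ge1$ and at every sample point. Hence $D_n/n$ does not tend to $0$, even in probability.
\end{proof}

\section{Rates of convergence in spaces of type $p$}
The optimal rate requires an entropy estimate in the dual space without logarithmic factors. The passage from $X$ to $X^*$ in Steps 2 and 3 below follows the method of convex separation of \cite{BPST,AMST}. We give the details for the case that we need.

\begin{lem}\label{dual}
Let $X$ have type $p$, and let $E_1,\dots,E_n\subset X$ be subspaces of dimension at most $m$, where $m\ge1$. For $u\in X^*$ put
\[
|u|_i=\|u|_{E_i}\|,\qquad\rho(u)=\Bigl(\frac1n\sum_{i=1}^n|u|_i^2\Bigr)^{1/2}.
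\]
Let $\mathcal N(r)$ be the least number of closed $\rho$-balls of radius $r$, with centres in $B_{X^*}$, that cover $B_{X^*}$. Then $\log\mathcal N(2^{-j})\le Cm2^{jq}$ for all $j\ge0$, where $C$ depends only on $X$ and $p$.
\end{lem}
\begin{proof}
The constants $C_1,C_2$ below depend only on $X$ and $p$, and $\delta\in(0,1]$. The set
\[
W=\Bigl\{\frac1n\sum_ix_i:\ x_i\in E_i,\ \frac1n\sum_i\|x_i\|^2\le1\Bigr\}
\]
is a compact convex subset of $B_X$, and $\rho(u)=s(u,W)$.

\smallskip
\emph{Step 1. A subset of $W$ with mutual distances greater than $\delta$ has at most $\exp(C_1m\delta^{-q})$ elements.}

Choose $F_i\subset B_{E_i}$ with $|F_i|\le5^m$ and $B_{E_i}\subset F_i+\frac12B_{E_i}$. Comparing support functions gives $B_{E_i}\subset2\conv F_i$. On the finite set
\[
\varLambda=\{*\}\cup\{(i,y):i\le n,\ y\in F_i\}
\]
define a map $v$ and a probability $\nu$ by
\[
v(*)=0,\quad v(i,y)=2y,\qquad\nu(*)=\tfrac12,\quad\nu(i,y)=\frac1{2n|F_i|}.
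\]
Given $z=\frac1n\sum_ix_i\in W$ as above, write $x_i=\|x_i\|\sum_{y\in F_i}\lambda_{i,y}\,2y$ with convex coefficients $\lambda_{i,y}$. Let $\mu_z$ be the probability on $\varLambda$ with $\mu_z(i,y)=\|x_i\|\lambda_{i,y}/n$ and the remaining mass at $*$. The $\mu_z$-mean of $v$ is $z$, and
\[
\sum_{\alpha\in\varLambda}\frac{\mu_z(\alpha)^2}{\nu(\alpha)}\le2+2\cdot5^m\le L:=4\cdot5^m.
\]
Let $k=\lceil(8T/\delta)^q\rceil$. Let $\varLambda_z\subset\varLambda^k$ consist of the $k$-tuples over which the average of $v$ is within $\delta/2$ of $z$. By \eqref{type}, the $\mu_z^{\otimes k}$-mean distance of this average from $z$ is at most $2Tk^{-1/q}\le\delta/4$. So $\mu_z^{\otimes k}(\varLambda_z)\ge1/2$. The Cauchy--Schwarz inequality now gives $\nu^{\otimes k}(\varLambda_z)\ge\frac14L^{-k}$. Points at distance greater than $\delta$ have disjoint sets $\varLambda_z$, so there are at most $4L^k\le80^{mk}$ of them.

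\smallskip
\emph{Step 2. Let $u_1,\dots,u_M\in B_{X^*}$, and suppose that each $u_b$, $b\ge2$, has $\rho$-distance greater than $\delta$ from $\conv\{u_a:a<b\}$. Then $\log M\le C_2m\delta^{-q}$.}

By the minimax theorem there are $z_b\in W$ with $u_b(z_b)-u_a(z_b)>\delta$ for all $a<b$; put $z_1=0$. Divide $[-1,1]$ into at most $5/\delta$ intervals of length at most $\delta/2$. If $a<b$ and the numbers $u_a(z_a)$, $u_b(z_b)$ lie in the same interval, then
\[
\|z_a-z_b\|\ge u_a(z_a-z_b)=\bigl(u_a(z_a)-u_b(z_b)\bigr)+\bigl(u_b(z_b)-u_a(z_b)\bigr)>\delta/2.
\]
Step 1 yields $M\le(5/\delta)\exp(C_1m(\delta/2)^{-q})$, as required.

\smallskip
\emph{Step 3. Iteration over the scales.}

The space $X^*$ is B-convex, so it has some type $t\in(1,2]$, with a constant $T'$. By the Hahn--Banach theorem, each seminorm $|\cdot|_i$ has type $t$ with the same constant. Since $t\le2$, Minkowski's inequality gives
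\[
\Bigl(\E\rho\Bigl(\sum_l\theta_lu_l\Bigr)^2\Bigr)^{1/2}
\le T'\Bigl(\frac1n\sum_i\Bigl(\sum_l|u_l|_i^t\Bigr)^{2/t}\Bigr)^{1/2}
\le T'\Bigl(\sum_l\rho(u_l)^t\Bigr)^{1/t}.
\]
Thus Lemma \ref{basic}(a) applies to the seminorm $\rho$. Fix $k_0$ with $8T'k_0^{1/t-1}<1$.

Let $A$ be the intersection of $B_{X^*}$ with a $\rho$-ball of radius $4\delta$. Take a maximal sequence in $A$ with the property of Step 2, and call its set of terms $A_0$. Every point of $A$ is within $\rho$-distance $\delta$ of $\conv A_0$. By Lemma \ref{basic}(a), applied after a translation, every point of $\conv A_0$ is within $\delta$ of an average of $k_0$ elements of $A_0$. These averages lie in $B_{X^*}$, and there are at most $|A_0|^{k_0}$ of them. Consequently
\[
\log\mathcal N(2\delta)\le\log\mathcal N(4\delta)+k_0C_2m\delta^{-q}.
\]
Since $\mathcal N(1)=1$, summing over $\delta=2^{-2},\dots,2^{-j-1}$ completes the proof.
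\end{proof}

\begin{thm}\label{rate}
Let $X$ have type $p\in(1,2]$. There is a constant $C$, depending only on $X$ and $p$, such that
\begin{equation}\label{ratep}
\E D_n\le C\,n^{1/p}d^{1-1/p}
\end{equation}
whenever $d\ge1$ and $\vG_1,\dots,\vG_n\subset B_X$ are independent random sets of dimension at most $d$. If $p=2$, then all independent integrable random sets satisfy
\begin{equation}\label{rate2}
\E D_n\le C\Bigl(\sum_{i=1}^n\E\bigl[(1+\dim\vG_i)\|\vG_i\|^2\bigr]\Bigr)^{1/2}.
\end{equation}
\end{thm}
\begin{proof}
By Lemma \ref{basic}(c) it suffices to estimate $R=R(A_1,\dots,A_n)$ for fixed finite-dimensional sets $A_i$. Let $E_i$ be the linear span of $A_i$, so that $m_i:=\dim E_i\le1+\dim A_i$. In the notation of Lemma \ref{dual},
\begin{equation}\label{lip}
|s(u,A_i)-s(v,A_i)|\le\|A_i\|\,|u-v|_i.
\end{equation}

Suppose first that $p=2$. Apply John's theorem (see \cite{Ball}) to the unit ball of $E_i^*$. It provides finitely many $y_{i,l}\in B_{E_i}$ and $c_{i,l}>0$ with
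\[
\sum_lc_{i,l}=m_i,\qquad|u|_i^2\le\sum_lc_{i,l}\,u(y_{i,l})^2\quad(u\in X^*).
\]
Let $g_i$ and $g_{i,l}$ be independent standard Gaussian variables, and put
\[
V_u=\sum_ig_is(u,A_i),\qquad\zeta=\sum_{i,l}\|A_i\|\sqrt{c_{i,l}}\,g_{i,l}\,y_{i,l}.
\]
By \eqref{lip}, $\E(V_u-V_v)^2\le\E(u(\zeta)-v(\zeta))^2$. The Sudakov--Fernique inequality and \eqref{type} give
\[
\E\sup_{u\in B_{X^*}}V_u\le\E\|\zeta\|\le T\Bigl(\sum_im_i\|A_i\|^2\Bigr)^{1/2}.
\]
Since $V_0=0$ and $V$ is symmetric, $\E\sup_u|V_u|\le2\E\sup_uV_u$. Also $R\le\sqrt{\pi/2}\,\E\sup_u|V_u|$. Jensen's inequality now yields \eqref{rate2}, and hence \eqref{ratep} for $p=2$.

Now let $p<2$, so that $q>2$. Assume that $A_i\subset B_X$ and $m_i\le m:=d+1$. If $n\le m$, the trivial bound $R\le n$ is enough. Otherwise choose $J\ge0$ with $2^J\le(n/m)^{1/q}<2^{J+1}$. Put $h(u)=(s(u,A_i))_{i\le n}\in\R^n$. By \eqref{lip},
\[
\|h(u)-h(v)\|_2\le\sqrt n\,\rho(u-v),\qquad\|h(u)-h(v)\|_1\le n\,\rho(u-v).
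\]
For $u\in B_{X^*}$ let $\pi_j(u)$ be a centre, in a fixed optimal cover of radius $2^{-j}$, with $\rho(u-\pi_j(u))\le2^{-j}$. We take $\pi_0=0$. Then
\[
h(u)=\bigl(h(u)-h(\pi_J(u))\bigr)+\sum_{j=1}^J\bigl(h(\pi_j(u))-h(\pi_{j-1}(u))\bigr).
\]
The first term has $\ell_1$-norm at most $n2^{-J}$. The $j$-th term of the sum has Euclidean norm at most $3\sqrt n\,2^{-j}$. By Lemma \ref{dual}, the logarithm of the number of its possible values is at most a constant times $m2^{jq}$. For any $M$ vectors $t_l\in\R^n$ we have $\E\max_l|\langle\theta,t_l\rangle|\le\sqrt{2\log(2M)}\max_l\|t_l\|_2$. Therefore
\[
R\le n2^{-J}+C'\sqrt{nm}\sum_{j=1}^J2^{j(q/2-1)}\le n2^{-J}+C''\sqrt{nm}\,2^{J(q/2-1)},
\]
with $C',C''$ depending only on $X$ and $p$. By the choice of $J$, the right-hand side is at most $(2+C'')n^{1/p}m^{1/q}$. Since $m\le2d$, \eqref{ratep} follows.
\end{proof}

In type $2$ we obtain the set-valued form of the theorem of Hoffmann-J{\o}rgensen and Pisier.

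\begin{cor}
A Banach space has type $2$ if and only if the SLLN holds for every independent sequence of random sets in it with
\[
\sum_nn^{-2}\,\E\bigl[(1+\dim\vG_n)\|\vG_n\|^2\bigr]<\infty.
\]
\end{cor}
\begin{proof}
Restricted to singletons, the stated property implies type $2$ by \cite{HJP}. Conversely, let $X$ have type $2$. Inequality \eqref{rate2}, applied to the sets $n^{-1}\vG_n$, shows that the series $\sum_nn^{-1}(\iota(\vG_n)-\E\,\iota(\vG_n))$ converges in mean. Its terms are independent, so it converges almost surely. Kronecker's lemma then gives the SLLN for $(\conv\vG_n)$. The same lemma gives $n^{-2}\sum_{i\le n}\|\vG_i\|^2\to0$ almost surely, so Lemma \ref{basic}(b) allows us to remove the convex hulls.
\end{proof}

We finish by showing that \eqref{ratep} is optimal. The use of exponentially many nearly orthogonal vectors is taken from Feldman \cite{Fel}.

\begin{thm}\label{sharp}
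Let $X$ be infinite-dimensional and B-convex, and let $p$ be the supremum of its types. For all integers $1\le d\le n$ there are independent random polytopes $\vG_1,\dots,\vG_n\subset B_X$ of dimension at most $d$ such that, at every sample point,
\[
D_n\ge\frac1{80}\,n^{1/p}d^{1-1/p}.
\]
\end{thm}
\begin{proof}
Put $q=p/(p-1)$, $l=\max\{1,\lfloor d/12\rfloor\}$ and $k=\lfloor n/l\rfloor$. Then $l\ge d/24$ and $k\ge n/(2l)$. By the Maurey--Pisier theorem \cite{MP}, $\ell_p$ is finitely representable in $X$, and hence so is $L_p$. The space $Y=\ell_p^k(\ell_2^{12l})$ embeds isometrically into $L_p$. So there is a linear map from $Y$ into $X$ that multiplies the norm of each vector by a factor between $1/2$ and $1$. It therefore suffices to work in $Y$ and to obtain the constant $1/40$.

There are unit vectors $v_\sigma\in\ell_2^{12l}$, $\sigma\in\{-1,1\}^l$, with $\langle v_\sigma,v_\tau\rangle\le1/2$ for $\sigma\ne\tau$. Indeed, for independent normalized random sign vectors, Hoeffding's inequality bounds the probability of failure by $4^le^{-3l/2}<1$.

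For $b\le k$ and $i\le l$, let $\vG_{b,i}$ be the copy, in the $b$-th summand of $Y$, of
\[
\conv\{v_\sigma:\sigma_i=\theta_{b,i}\},
\]
where the $\theta_{b,i}$ are independent signs. The remaining $n-kl$ sets are $\{0\}$. If $l=1$ all these sets are singletons, and otherwise their dimension is at most $12l\le d$.

Fix a sample point and write $\theta_b=(\theta_{b,i})_{i\le l}$. The functional $u=k^{-1/q}(v_{\theta_1},\dots,v_{\theta_k})$ has norm one in $Y^*$, and
\[
s(u,\vG_{b,i})=k^{-1/q},\qquad s(u,\E\vG_{b,i})\le\tfrac12\bigl(1+\tfrac12\bigr)k^{-1/q}.
\]
Summing over $b$ and $i$, we obtain
\[
D_n\ge\tfrac14k^{1/p}l\ge\tfrac18n^{1/p}l^{1/q}\ge\tfrac1{40}n^{1/p}d^{1/q}.\qedhere
\]
\end{proof}

\begin{rem}
Let $1<r<\infty$ and $p=\min\{r,2\}$. In $L_r[0,1]$ and in $\ell_r$, Theorems \ref{rate} and \ref{sharp} show that the largest possible value of $\E D_n/n$, over independent random subsets of the unit ball of dimension at most $d\le n$, has exact order $(d/n)^{1-1/p}$. Two questions are not decided here. One is whether the entropy condition of Theorem \ref{main} remains necessary in spaces that are not B-convex. The other is whether \eqref{rate2} has an analogue for $p<2$, with exponent $p$ and weights $(1+\dim\vG_i)^{p-1}$.
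\end{rem}

\begin{thebibliography}{99}
\bibitem{AMST} S. Artstein, V. Milman, S. Szarek, N. Tomczak-Jaegermann, \emph{On convexified packing and entropy duality}, Geom. Funct. Anal. 14 (2004), 1134--1141.
\bibitem{AH} Z. Artstein, J. C. Hansen, \emph{Convexification in limit laws of random sets in Banach spaces}, Ann. Probab. 13 (1985), 307--309.
\bibitem{AK} Z. Artstein, V. Kadets, \emph{B-convexity, convexification of Minkowski averages in a Banach space, and SLLN for random sets}, J. Convex Anal. 32 (2025).
\bibitem{AV} Z. Artstein, R. A. Vitale, \emph{A strong law of large numbers for random compact sets}, Ann. Probab. 3 (1975), 879--882.
\bibitem{Ball} K. Ball, \emph{An elementary introduction to modern convex geometry}, in: Flavors of Geometry, Cambridge Univ. Press, 1997, 1--58.
\bibitem{Beck} A. Beck, \emph{A convexity condition in Banach spaces and the strong law of large numbers}, Proc. Amer. Math. Soc. 13 (1962), 329--334.
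\bibitem{BPST} J. Bourgain, A. Pajor, S. Szarek, N. Tomczak-Jaegermann, \emph{On the duality problem for entropy numbers of operators}, Lecture Notes in Math. 1376, Springer, 1989, 50--63.
\bibitem{CDMS} D. Candeloro, L. Di Piazza, K. Musia{\l}, A. R. Sambucini, \emph{Relations among gauge and Pettis integrals for $cwk(X)$-valued multifunctions}, Ann. Mat. Pura Appl. 197 (2018), 171--183.
\bibitem{Fel} V. Feldman, \emph{Generalization of ERM in stochastic convex optimization: the dimension strikes back}, arXiv:1608.04414.
\bibitem{Gie} D. P. Giesy, \emph{On a convexity condition in normed linear spaces}, Trans. Amer. Math. Soc. 125 (1966), 114--146.
\bibitem{GHZ} E. Gin\'e, M. G. Hahn, J. Zinn, \emph{Limit theorems for random sets: an application of probability in Banach space results}, Lecture Notes in Math. 990, Springer, 1983, 112--135.
\bibitem{Hiai} F. Hiai, \emph{Convergence of conditional expectations and strong laws of large numbers for multivalued random variables}, Trans. Amer. Math. Soc. 291 (1985), 613--627.
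\bibitem{HJP} J. Hoffmann-J{\o}rgensen, G. Pisier, \emph{The law of large numbers and the central limit theorem in Banach spaces}, Ann. Probab. 4 (1976), 587--599.
\bibitem{KZ} V. Kadets, O. Zavarzina, \emph{Strong law of large numbers for random sets in Banach spaces}, arXiv:2410.04832.
\bibitem{LT} M. Ledoux, M. Talagrand, \emph{Probability in Banach Spaces}, Springer, 1991.
\bibitem{Mau} A. Maurer, \emph{A vector-contraction inequality for Rademacher complexities}, in: Algorithmic Learning Theory, Springer, 2016, 3--17.
\bibitem{MP} B. Maurey, G. Pisier, \emph{S\'eries de variables al\'eatoires vectorielles ind\'ependantes et propri\'et\'es g\'eom\'etriques des espaces de Banach}, Studia Math. 58 (1976), 45--90.
\bibitem{McD} C. McDiarmid, \emph{On the method of bounded differences}, in: Surveys in Combinatorics, Cambridge Univ. Press, 1989, 148--188.
\bibitem{Mol} I. Molchanov, \emph{Theory of Random Sets}, 2nd ed., Springer, 2017.
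\bibitem{Pis} G. Pisier, \emph{Remarques sur un r\'esultat non publi\'e de B. Maurey}, S\'eminaire d'Analyse Fonctionnelle 1980--1981, Exp. V, \'Ecole Polytechnique, Palaiseau.
\bibitem{PR} M. L. Puri, D. A. Ralescu, \emph{Strong law of large numbers for Banach space valued random sets}, Ann. Probab. 11 (1983), 222--224.
\bibitem{SK} M. Schliserman, T. Koren, \emph{Complexity of vector-valued prediction: from linear models to stochastic convex optimization}, arXiv:2412.04274.
\bibitem{TI} R. L. Taylor, H. Inoue, \emph{A strong law of large numbers for random sets in Banach spaces}, Bull. Inst. Math. Acad. Sinica 13 (1985), 403--409.
\bibitem{VC} V. N. Vapnik, A. Ya. Chervonenkis, \emph{Necessary and sufficient conditions for the uniform convergence of means to their expectations}, Theory Probab. Appl. 26 (1981), 532--553.
\end{thebibliography}
\end{document}
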